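\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Time Optimal Deterministic Wake-up in Asynchronous Shared Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a shared channel, stations switched on at arbitrary times transmit in discrete rounds, and a message is heard only if no other message is sent in its round. The wake-up problem asks for one such round. For deterministic stations with labels $1,\dots,n$ and no global clock, its complexity has been open since G\k{a}sieniec, Pelc and Peleg introduced it in 2000. Is linear time possible, as it is with a global clock? How fast can the stations be if they do not know $n$? The best bounds were $\Omega(n)$ and $O(n\log^2 n/\log\log n)$.

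We show that for unknown $n$ the complexity is $\Theta(n\log n)$. We give an algorithm with latency $O(n\log n)$, and we prove that no algorithm has latency $o(n\log n)$, even if $n$ is known up to a logarithmic factor.

In our algorithm each station transmits $O(\log^2 n)$ times. We also prove that exact knowledge of $n$ does not help any algorithm whose stations transmit at most $n^{\kappa}$ times, for a constant $\kappa>0$.
\end{abstract}

\section{Introduction}

Stations that share a channel cannot elect a leader or agree on the time until one of them has been heard. With a common clock this first step is easy: $n$ labeled stations take turns, and one succeeds within $n$ rounds. Without one, taking turns is impossible. This paper determines how long the first step then takes when the stations are deterministic and do not know their number. We use the locally synchronous model of G\k{a}sieniec, Pelc and Peleg~\cite{GPP}, which we now recall.

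\paragraph{Stations.} There are $n$ stations with labels $1,\dots,n$. Each knows its own label. Unless stated otherwise, it does not know $n$. A station is silent until it is activated.

\paragraph{Communication and feedback.} Time is divided into rounds. A round is \emph{successful} if exactly one station transmits in it. There is no collision detection, so a round with several transmitters sounds like a round with none.

\paragraph{Timing.} There is no global clock. A station counts its \emph{local rounds} $0,1,2,\dots$ from its own activation.

\paragraph{Wake-up problem and algorithms.} The task is to produce a successful round. Until then no station learns anything. Hence a deterministic algorithm, adaptive or not, amounts to a \emph{schedule} for each label: the set of local rounds in which that station transmits as long as it has heard nothing.

\paragraph{Adversary.} The adversary knows the schedules. It chooses an \emph{instance}, which is a nonempty set of stations together with their activation times.

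\paragraph{Metrics.} The \emph{latency} of an instance is the number of rounds from the first activation to the first successful round, inclusive. The latency $\tau(n)$ of an algorithm is the supremum over all instances with labels at most $n$. Its \emph{energy} is the largest number of transmissions that one of these stations has scheduled in its first $\tau(n)$ local rounds.

\subsection{Previous work and our contribution}

G\k{a}sieniec, Pelc and Peleg~\cite{GPP} obtained linear latency with a global clock. For local clocks they gave the upper bounds $O(n\log^2n)$ for known $n$ and $O(n^4\log^5n)$ for unknown $n$, and a lower bound of $(1+\epsilon)n$ for a constant $\epsilon>0$. De Marco, Pellegrini and Sburlati~\cite{DPS} improved the bound for unknown $n$ to $O(n^3\log^3n)$. Czumaj and Davies reached $O(n\log^2n/\log\log n)$, first for known $n$~\cite{CD1} and then for unknown $n$~\cite{CD2}.

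We know of no published superlinear lower bound. The bound $\Omega(k\log(n/k))$ for $k$ active stations~\cite{CMS} is at most linear in $n$. It activates all stations together, and then taking turns works.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
\textbf{setting} & \textbf{earlier lower bound} & \textbf{earlier upper bound} & \textbf{this paper}\\
\hline
$n$ unknown & $\Omega(n)$ \cite{GPP} & $O(n\log^2n/\log\log n)$ \cite{CD2} & $\boldsymbol{\Theta(n\log n)}$\\
$n$ known, energy at most $n^\kappa$ & $\Omega(n)$ \cite{GPP} & & $\boldsymbol{\Theta(n\log n)}$\\
$n$ known, any energy & $\Omega(n)$ \cite{GPP} & $O(n\log^2n/\log\log n)$ \cite{CD1} & $\boldsymbol{O(n\log n)}$\\
\hline
\end{tabular}
\caption{Latency of deterministic wake-up without a global clock.}\label{tab}
\end{table}

\paragraph{Our contribution.} We prove the following results (see Table~\ref{tab}).
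\begin{itemize}
\item There is an algorithm that does not know $n$ and has latency $O(n\log n)$ and energy $O(\log^2n)$ (Theorem~\ref{t:upper}). As in~\cite{CD1,CD2}, its existence is shown by the probabilistic method.
\item No algorithm that does not know $n$ has latency $o(n\log n)$. More precisely, for every large $N$ there is an $n$ between $N/\ln N$ and $N$ with $\tau(n)\ge cn\ln n$, where $c>0$ is an absolute constant (Theorem~\ref{t:lower}).
\item If $n$ is known exactly, every algorithm with energy at most $n^\kappa$ has latency $\Omega(n\log n)$, where $\kappa=10^{-6}$ (Corollary~\ref{c:known}).
\end{itemize}
This settles the case of unknown $n$. Our lower bounds do not cover algorithms that both know $n$ to better than a logarithmic factor and have energy above $n^\kappa$.

\paragraph{Our approach and technical contribution.} The lower bound starts from an idea that De Marco, Kowalski and Stachowiak~\cite{DKS} used against randomized contention resolution. If stations are activated at random times, their own transmissions pump up the sum $\sigma[t]$ of transmission probabilities in every round $t$. Once $\sigma[t]$ is logarithmic, no round is successful. This disposes of schedules with many transmissions. For the others there are too few stations to make $\sigma[t]$ large everywhere, and we need three further steps.

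First, we pump up only some rounds. We choose a set $D$ of rounds and allow only those activation times that put all transmissions of a station inside $D$. The other rounds are then silent. On $D$ this raises $\sigma[t]$ to a large constant, which is not enough: independent activations may still leave a constant fraction of $D$ successful.

Second, we choose $D$ by a minimization. This forces every round of $D$ to be served by activations whose other transmissions, after some are ignored, rarely fall close together (Lemmas~\ref{l:scatter} and~\ref{l:thin}).

Third, we use this near independence to aim each new station at many uncovered rounds at once. We arrange that this has the effect of deleting uncovered rounds independently at random (Lemma~\ref{l:move}). So the stations stay efficient as the uncovered set shrinks, and they cover all of $D$ twice.

The algorithm rests on a simpler observation. While only a $2^{-s}$ fraction of the stations is active, the channel is almost empty, and the probability that a random transmission collides is exponentially small in $s$. About $(\log n)/s$ transmissions then suffice for the union bound over instances, and only values of $s$ that are powers of two need their own transmissions.

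\subsection{Related works}

Wake-up in multi-hop radio networks has been studied through radio synchronizers~\cite{CGK,CGKR,CD1}. Randomized wake-up was studied in~\cite{GPP,JS}. With a global clock, $k$ active stations can be handled deterministically in $O(k\log n\log\log n)$ rounds~\cite{DK}. Cai et al.~\cite{Cai} recently separated global from local clocks for randomized contention resolution.

Several of our tools are borrowed. Cutting an instance at a time when few stations are active follows~\cite{CD1,CD2}. Lemma~\ref{l:scatter} uses the Vitali covering argument. Covering a set in small batches while the remainder stays random-like is the idea of R\"odl's nibble~\cite{Rodl}. The comparison with a planted distribution is standard (see, \textit{e.g.},~\cite{AC}), and so is the Lindeberg-style replacement of one batch at a time.

\subsection{Structure of the paper}

Section~\ref{s:prelim} fixes notation and Section~\ref{s:alg} gives the algorithm. Section~\ref{s:sparse} proves the lower bound for schedules with few transmissions, and Section~\ref{s:unknown} extends it to all algorithms that do not know $n$. Section~\ref{s:open} lists open problems.

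\section{Technical preliminaries}\label{s:prelim}

\subsection{Conventions and notation}

Intervals consist of integers. Rounds are counted on a reference clock that the stations cannot see, unless they are called local.

A subset $W_p$ of a finite set $D$ is \emph{$p$-random} if it contains each element independently with probability $p$. For a real function $G$ on the subsets of $D$, let $\partial_tG(W)=G(W\cup\{t\})-G(W\setminus\{t\})$. We call $G$ \emph{admissible} if $0\le\partial_tG\le1$ for all $t$.

\begin{fact}\label{f:russo}
If $G$ is admissible and $0<\delta<p\le1/2$, then
\[
\E G(W_p)-\E G(W_{p-\delta})\le\delta\sum_{t\in D}\E\,\partial_tG(W_p)+\delta^2|D|\sqrt{|D|/p}.
\]
\end{fact}
\begin{proof}
Differentiating the product measure gives $\frac{d}{dq}\E G(W_q)=\sum_t\E\,\partial_tG(W_q)$. For $p-\delta\le q\le p$, the relative entropy of $W_q$ with respect to $W_p$ is at most $|D|\delta^2/(p(1-p))$. By Pinsker's inequality their total variation distance is at most $\delta\sqrt{|D|/p}$. Integrate over $q$.
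\end{proof}

\subsection{Chernoff bounds}

If $X$ is a sum of independent random variables with values between $0$ and $b$, then
\[
\Pr(X\le\E X/2)\le e^{-\E X/(8b)},\qquad \Pr(X\ge2z)\le e^{-z/(3b)}\ \text{ for } z\ge\E X .
\]

\section{An algorithm for an unknown number of stations}\label{s:alg}

Let $C$ be a large integer constant. For $j\ge6$ and $r\ge0$ with $2^r\le j+1$, define the integers
\[
\ell_{j,r}=Cj2^j/4^r,\qquad h_{j,r}=\lceil40j/2^r\rceil\le42j/2^r .
\]
The schedules are generated once, by Algorithm~\ref{alg}, and are then fixed. Since $\min_r\ell_{j,r}\to\infty$, each local round lies in finitely many of the windows used.

\begin{algorithm}[ht]
\caption{\texttt{NestedWindows} (schedule of station $v$)}\label{alg}
\begin{algorithmic}[1]
\For{every $j\ge6$ with $2^j\ge v$}
\For{every $r\ge0$ with $2^r\le j+1$}
\State draw $h_{j,r}$ local rounds independently and uniformly from the window $[\ell_{j,r},2\ell_{j,r})$
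\EndFor
\EndFor
\State transmit in every local round that was drawn
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{t:upper}
With positive probability, the schedules generated by \texttt{NestedWindows} have latency $O(n\log n)$ and energy $O(\log^2n)$ for all $n$ simultaneously.
\end{theorem}

Fix a large $L$, consider labels at most $2^L$, and let $H=4\ell_{L,0}$. We first count the draws that can matter.

\begin{fact}\label{f:draws}
Let $0\le s\le L$. Any set of at most $2^{L-s}$ stations makes at most $c_1L(s+2)2^{L-s}$ draws from windows that begin before local round $H$. The constant $c_1$ does not depend on $C$.
\end{fact}
\begin{proof}
For $j\le L$, at most $\min\{2^j,2^{L-s}\}$ of the stations use index $j$, with at most $84L$ draws each. This gives at most $84L(s+2)2^{L-s}$ draws. For $j>L$, the inequality $\ell_{j,r}<H$ implies $2^r>2^{(j-L)/2-1}$. So each station makes at most $\sum_{j>L}168j\,2^{-(j-L)/2}=O(L)$ such draws.
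\end{proof}

For $0\le s\le L$ let $r(s)=\lfloor\log_2(s+1)\rfloor$ and $\lambda_s=\ell_{L,r(s)}$. Put $t_{L+1}=0$ and $t_s=t_{s+1}+2\lambda_s$. Then $t_0\le2\sum_r2^r\ell_{L,0}/4^r\le H$.

Take an instance whose first activation is in round $0$. Let $s$ be the largest index in $[0,L]$ such that at most $2^{L-s}$ stations are activated by round $t_s$. It exists because $s=0$ qualifies. These stations, with their activation times, form the \emph{cut instance}.

\begin{lemma}\label{l:cut}
A cut instance with $k$ stations has no successful round before $t_s$ with probability at most $2^{-5kL}$.
\end{lemma}
\begin{proof}
More than $2^{L-s-1}\ge k/2$ stations are activated by round $t_{s+1}$. For $s<L$ this follows from the maximality of $s$, and for $s=L$ from the activation in round $0$. Call their draws with indices $(L,r(s))$ \emph{special}. There are $y\ge20kL/(s+1)$ special draws, and all fall before round $t_s$.

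Reveal the other draws first, and then the special ones one at a time. By Fact~\ref{f:draws}, each special draw lands in an occupied round with conditional probability at most
\[
\frac{c_1L(s+2)2^{L-s}}{\lambda_s}\le\frac{c_1(s+2)(s+1)^2}{C2^s}\le\frac14\,2^{-(s+1)/2}=:q,
\]
provided that $C$ is large. If there is no success, every special draw that lands in an empty round is later joined by another special draw. So at least $y/2$ special draws land in occupied rounds. This has probability at most $2^yq^{y/2}=2^{-y(s+1)/4}\le2^{-5kL}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
For $L$ above a constant $L_0$, there are at most $(2^L(H+1))^k\le2^{3kL}$ cut instances with $k$ stations, and each determines its index $s$. By Lemma~\ref{l:cut}, the probability that any of them fails, for any $L>L_0$, is at most $\sum_{L>L_0}\sum_{k\ge1}2^{-2kL}<1$. If none fails, then $\tau(2^L)\le4CL2^L$ for all $L>L_0$. The energy bound is Fact~\ref{f:draws} with $s=L$.
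\end{proof}

\section{A lower bound for schedules with few transmissions}\label{s:sparse}

Throughout this section $\kappa=10^{-6}$ and $m$ is sufficiently large.

\begin{theorem}\label{t:sparse}
There is a constant $0<\varepsilon<\kappa$ such that the following holds for $T=\lfloor\varepsilon m\ln m\rfloor$. Suppose that each of $m$ stations has a nonempty schedule, with at most $m^\kappa$ transmissions in the $2T$ rounds that begin with its first transmission. Then some instance that uses only these stations has latency greater than $T$.
\end{theorem}

Let $K$ be a large absolute constant, fixed at the end of the section, and let $\varepsilon=\kappa/(4K)$.

A \emph{placement} $x=(v,s)$, with $0\le s<T$, activates station $v$ so that its first transmission is in round $s$. Its \emph{footprint} $F(x)$ is the nonempty set of rounds of $[0,2T)$ in which $v$ then transmits. A placement \emph{fits} a set $D\subseteq[0,2T)$ if $F(x)\subseteq D$. Let $\phi_v(D)$ be the fraction of the placements of $v$ that fit $D$. Fix a set $D$ that minimizes
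\begin{equation}\label{e:min}
\sum_v\min\{-\ln\phi_v(D),\ \kappa\ln m\}+K|D| .
\end{equation}
Call $v$ \emph{usable} if $\phi_v(D)>m^{-\kappa}$. The set $[0,2T)$ gives the value $2KT<\kappa m\ln m$. So some station is usable, and $D\ne\emptyset$.

From now on, ``station'' means a usable station and ``placement'' means one of its placements that fits $D$. Let $\mu$ give each station total mass $1$, spread uniformly over its placements. At most $m^\kappa$ placements of a station contain a given round, and $T\ge m$. Hence, for all $v$ and $t$,
\begin{equation}\label{e:eta}
\sum_{x\text{ of }v:\ t\in F(x)}\mu(x)\le\eta:=m^{2\kappa-1}.
\end{equation}
Our goal is to choose at most one placement per station so that every round of $D$ is covered at least twice.

We will count only some transmissions of each placement. A \emph{marking} is a nonnegative function $\pi(x,S)$, defined for $S\subseteq F(x)$, with $\sum_S\pi(x,S)=\mu(x)$. The sets $S$ with positive weight are its \emph{marked sets}. Its \emph{load} in round $t$ is
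\[
\sigma[t]=\sum_{(x,S):\ t\in S}\pi(x,S).
\]
A \emph{$\Delta$-metric} is a metric on $D$, with infinite distances allowed, in which every closed ball of integer radius $j\ge1$ has at most $\Delta^j$ elements. It need not be related to distance in time. A set $S$ is \emph{scattered} if, for every integer $j\ge1$, each ball of radius $j$ centered in $S$ contains at most $j$ elements of $S$. Subsets of scattered sets are scattered.

The first lemma says that footprints cannot be tightly clustered in any such metric. If they were, we could discard most clusters cheaply and decrease~\eqref{e:min}.

\begin{lemma}\label{l:scatter}
For every $\Delta\ge4$ and every $\Delta$-metric, there is a marking with load exactly $K/(30\ln\Delta)$ in every round of $D$, whose marked sets are scattered and have at most $r=\lceil\kappa\ln m/\ln\Delta\rceil$ elements.
\end{lemma}
\begin{proof}
Let $u=K/(30\ln\Delta)$. The load vectors of markings with such marked sets form a compact convex set. It is closed downwards among nonnegative vectors, since marks can be deleted at random. By separation, it suffices to find, for each weight vector $y\ge0$, such sets $S(x)$ with
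\[
\sum_x\mu(x)\sum_{t\in S(x)}y_t\ge u\sum_{t\in D}y_t .
\]
Build $S(x)$ greedily. Scan $F(x)$ in order of decreasing weight, accept a round if the set remains scattered, and stop after $r$ acceptances. Fix a level set $A=\{t:y_t>\theta\}$ and let $r(x)=|S(x)\cap A|$. Integrating over $\theta\ge0$, it suffices to prove
\begin{equation}\label{e:rank}
\sum_x\mu(x)r(x)\ge u|A| .
\end{equation}

\emph{Covering a footprint by balls.} Suppose $r(x)<r$, so that all of $F(x)\cap A$ was scanned. For each $t\in F(x)\cap A$ there is $j\ge1$ such that the ball of radius $2j$ around $t$ contains at least $j$ elements of $S(x)\cap A$. If $t$ was accepted, take $j=1$. If it was rejected, some ball of radius $j$ contains $t$ and at least $j$ rounds accepted earlier.

Go through these balls by decreasing radius and keep each one that is disjoint from those already kept. This gives pairs $(t_i,j_i)$, with $t_i\in F(x)$ and $\sum_ij_i\le r(x)$, such that the balls of radius $4j_i$ around the $t_i$ cover $F(x)\cap A$. Call them the pairs of $x$.

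\emph{A competitor for $D$.} Select each pair $(t,j)$, for $t\in D$ and $j\ge1$, independently with probability $\Delta^{-5j}$. Let $Y$ be the union of the balls of radius $4j$ around $t$ over the selected pairs, and let $D'=D\setminus(A\setminus Y)$. A round lies in $Y$ with probability at most $\sum_j\Delta^{-j}\le1/3$. So $\E|D\setminus D'|\ge2|A|/3$.

Fix a station $v$ and let $a_v=5\ln\Delta\sum_{x\text{ of }v}\mu(x)r(x)$. We claim that replacing $D$ by $D'$ increases the term of $v$ in~\eqref{e:min} by at most $4a_v$ in expectation. This is clear if $a_v\ge\frac\kappa4\ln m$, so assume otherwise.

Let $X$ be the mass of the placements of $v$ that have $r(x)<r$ and all their pairs selected. They fit $D'$, so the increase is at most $\min\{-\ln X,\kappa\ln m\}$. The placements of $v$ with $r(x)=r$ have mass $b\le a_v/(\kappa\ln m)\le1/4$. By Jensen's inequality,
\[
\E X\ge(1-b)e^{-a_v/(1-b)}\ge e^{-2a_v}\ge m^{-\kappa/2}.
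\]
Two placements contribute to $X$ independently unless they share a pair. The placements that have a pair have mass at most $a_v$, so \eqref{e:eta} gives $\Var X\le a_vm^\kappa\eta$. For all $z\ge0$ we have
\[
\min\{-\ln z,\ \kappa\ln m\}\le(1-z)+4(1-z)^2\ln m,
\]
as one checks separately for $z\ge1/2$ and $z<1/2$. Taking $z=X/\E X$, the expected increase is at most $2a_v+4a_vm^{2\kappa}\eta\ln m\le4a_v$, as claimed.

The terms of the stations that are not usable cannot increase. The minimality of $D$ now gives $4\sum_va_v\ge2K|A|/3$, which is~\eqref{e:rank}.
\end{proof}

Next we apply Lemma~\ref{l:scatter} to a metric in which two rounds are close if they are often marked together. The result is that products taken over the marked sets through a round average out.

\begin{lemma}\label{l:thin}
Let $16\le\Delta\le m$. For $t\in D$ let $B_t\subseteq D$ satisfy $t\in B_t$ and $|B_t|\le\sqrt\Delta$, and suppose that $s\in B_t$ if and only if $t\in B_s$. Then there are a marking $\pi$, with load $u=K/(210\ln\Delta)$ in every round of $D$, and a $\Delta^7$-metric $d$ with the following properties.
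\begin{enumerate}
\item[(i)] For each marked set $S$, the sets $B_s$ with $s\in S$ are disjoint, $|S|\le\ln m$, and $\Delta^{|S|}\le\Delta m^\kappa$.
\item[(ii)] Let $(\omega_z)_{z\in D}$ be independent random variables. For each $s$, let $f_s$ be a function of $(\omega_z)_{z\in B_s}$ with $0\le f_s\le\Delta$ and $\E f_s=1$. For $t\in D$ put
\[
M=\frac1u\sum_{(x,S):\ t\in S}\pi(x,S)\prod_{s\in S\setminus\{t\}}f_s,
\qquad N_j(t)=\bigcup_{s:\ d(t,s)\le j}B_s .
\]
Then $\E M=1$ and $\Var M\le7\Delta^{-2}$. Moreover, for every integer $j\ge1$ with $\Delta^j\le m$,
\[
\E\big(M-\E[M\mid\omega_z,\ z\in N_j(t)]\big)^2\le7\Delta^{-2j}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Say that $s$ and $s'$ \emph{conflict} if $B_s\cap B_{s'}\ne\emptyset$. Each round conflicts with at most $\Delta$ rounds, itself included. We construct markings $\pi_1,\dots,\pi_Q$ of load $u$, where $Q=m^4$. Given those before $\pi_i$, define for $t\ne t'$ the symmetric quantity
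\[
c_i(t,t')=\frac1{Qu}\sum_{i'<i}\ \sum_{(x,S):\ t,t'\in S}\pi_{i'}(x,S).
\]
Join conflicting rounds by an edge of length $1$. For each integer $\ell\ge1$, join $t$ and $s$ by an undirected edge of length $\ell$ if $c_i(t,t')\ge\Delta^{-4\ell}$ for some $t'$ that conflicts with $s$. Let $d_i$ be the shortest path metric. We show below that it is a $\Delta^7$-metric, and we let $\pi_i$ be the marking that Lemma~\ref{l:scatter} gives for it.

\emph{Sizes of balls.} Fix $t$ and $\ell$, and let $\alpha=\Delta^{-4\ell}$. We claim that at most $4\ell/\alpha$ rounds $t'$ have $c_i(t,t')\ge\alpha$. If $\alpha<4/Q$, this follows from $|D|\le Q$.

Otherwise, once an entry $c_{i'}(t,t')$ has reached $\alpha/2$, we have $d_{i'}(t,t')\le\ell+1$. A scattered set containing $t$ has at most $\ell$ other elements that close to $t$. So each step adds at most $\ell/Q$ in total to such entries, and all steps together add at most $\ell$. One step raises an entry by at most $1/Q\le\alpha/4$. Hence an entry that has reached $\alpha$ received at least $\alpha/4$ after reaching $\alpha/2$. The claim follows.

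Thus each round meets at most $8\ell\Delta^{4\ell+1}+\Delta\le\Delta^{6\ell}$ edges of length $\ell$. There are $2^j$ sequences of positive integers with sum at most $j$. So a ball of radius $j$ has at most $2^j\Delta^{6j}\le\Delta^{7j}$ elements, as required.

Let $\pi$ be the average of the $\pi_i$ and let $d=d_Q$. Then $d\le d_i$ for all $i$. Distinct elements of a scattered set are at distance more than $1$, so they do not conflict. Together with the size bound of Lemma~\ref{l:scatter}, this proves (i) and $\E M=1$.

\emph{Second moments.} Write $\Pi_S=\prod_{s\in S\setminus\{t\}}f_s$. Then $M$ is the average of $\Pi_S$ over a random pair $(i,S)$, where $i$ is uniform and $S\ni t$ is drawn according to $\pi_i/u$. Take two independent pairs $(i,S)$ and $(i',S')$.

Given the variables in $N_j(t)$, the products $\Pi_S$ and $\Pi_{S'}$ are independent unless some $s\in S\setminus\{t\}$ conflicts with some $s'\in S'\setminus\{t\}$, both at $d$-distance more than $j$ from $t$. Call such a pair $(S,S')$ \emph{linked}. As the products are nonnegative, the mean square in (ii) is at most the average of $\one[\text{linked}]\,\E[\Pi_S\Pi_{S'}]$.

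The case $i=i'$ contributes at most $\Delta m^\kappa/Q\le\Delta^{-2j}$. Now fix $(i,S)$ and consider $i'<i$. List $S\setminus\{t\}$ as $s_1,s_2,\dots$ by increasing $d_i$-distance from $t$. Since $S$ is scattered, $d_i(t,s_k)>k$. Let $k$ be the last index for which $s_k$ conflicts with an element of $S'\setminus\{t\}$. Bound each of $f_{s_1},\dots,f_{s_k}$ by $\Delta$. The remaining factors are independent, so $\E[\Pi_S\Pi_{S'}]\le\Delta^k$.

If the pair is linked, then $d_i(t,s_k)>\max\{k,j\}$. For such an $s_k$, the probability that $i'<i$ and $S'\setminus\{t\}$ contains a round in conflict with $s_k$ is at most
\[
\sum_{t'\ne t\text{ in conflict with }s_k}c_i(t,t')\le\Delta^{1-4\max\{k,j\}}.
\]
So the case $i'<i$ contributes at most $\sum_{k\ge1}\Delta^{k+1-4\max\{k,j\}}\le3\Delta^{1-3j}\le3\Delta^{-2j}$. The case $i'>i$ is symmetric, and the total is at most $7\Delta^{-2j}$.

For $\Var M$, call a pair linked if any $s\in S\setminus\{t\}$ conflicts with any $s'\in S'\setminus\{t\}$. The same calculation applies with $j=1$.
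\end{proof}

We now let the stations act on a $p$-random set $W\subseteq D$ of rounds that remain to be covered. A \emph{move} of station $v$ is a randomized rule that, given $W$, chooses a set $S\subseteq W$ with $|S|\le\ln m$ inside the footprint of a placement of $v$, and replaces $W$ by $W\setminus S$. Let $\xi_t$, $t\in D$, be independent uniform real numbers between $0$ and $1$, independent of $W$. Write $\omega_t=(\one[t\in W],\xi_t)$ and $\omega=(\omega_t)_{t\in D}$.

The natural move picks a marked set contained in $W$. It serves a round $t$ badly when few marked sets through $t$ lie in $W$. That event is rare and depends mostly on few coordinates, so a second marking can be aimed at the rounds where it occurs. A third marking serves the rounds that the second one fails, and so on.

\begin{lemma}\label{l:move}
There is an absolute constant $C_0$ such that the following holds for $m^{-3\kappa}\le p\le1/2$. Every station $v$ has a move, and functions $\Phi_{v,t}(\omega)$ with $0\le\Phi_{v,t}\le m^{-0.99}$, such that for a $p$-random $W$:
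\begin{enumerate}
\item[(a)] the laws of $W\setminus S$ and $W$ are within total variation distance $m^{-0.48}$;
\item[(b)] for every admissible $G$,
\[
\E[G(W)-G(W\setminus S)]\ge\sum_{t\in D}\E[\partial_tG(W)\,\Phi_{v,t}]-m^{-0.48};
\]
\item[(c)] for every $t\in D$, with probability at least $1-m^{-3\kappa}$,
\[
\sum_v\Phi_{v,t}\ge\rho(p):=\frac{K}{840\ln(C_0/p)} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta_i=(C_0/p)^{20^i}$, and let $I$ be the first index with $\Delta_I\ge m^{40\kappa}$. Then $1\le I<\ln m$ and $\Delta_I\le m^{800\kappa}$. Put $q_0=1$ and $q_k=\Delta_{k-1}^{-1/20}$ for $k\ge1$. Choose $C_0\ge16$ so large that, for all $p$ and all $k\ge1$,
\begin{equation}\label{e:const}
2k\le\Delta_k^{1/10},\qquad 7k\,4^{k+2}\le\Delta_{k-1}^{1/20},\qquad \sum_{i\ge0}20^iq_i\le2 .
\end{equation}

\emph{The levels.} For $i=0,\dots,I$ we define sets $B_t^i$ that satisfy the hypotheses of Lemma~\ref{l:thin} with $\Delta=\Delta_i$. We also define events $E_t^i$ of probability $q_i$, determined by $\xi_t$ and the $\omega_z$ with $z\in B^i_t\setminus\{t\}$. At level $0$, $B_t^0=\{t\}$ and $E^0_t$ always holds.

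Given level $i$, let $\pi^i$, $u_i$ and $N^i_j(t)$ come from Lemma~\ref{l:thin}. Put
\[
f^{i,+}_s=\frac{\one[s\in W]\,\one[E_s^i]}{pq_i},\qquad
f^{i,-}_s=\frac{\one[s\notin W]\,\one[E_s^i]}{(1-p)q_i}.
\]
Both have mean $1$ and are at most $\Delta_i$. Define
\[
M^i_{v,t}=\frac1{u_i}\sum_{\substack{(x,S):\ x\text{ of }v\\ t\in S}}\pi^i(x,S)\prod_{s\in S,\,s<t}f^{i,-}_s\prod_{s\in S,\,s>t}f^{i,+}_s,
\qquad M^i_t=\sum_vM^i_{v,t}.
\]
By Lemma~\ref{l:thin}(i), these do not depend on $\omega_t$.

For $i<k\le I$ let $N^{i,k}(t)=N^i_j(t)$ with $j=20^{k-i-1}$, so that $\Delta_i^j=\Delta_k^{1/20}$. Let $M_t^{i,k}$ be the conditional expectation of $M_t^i$ given the variables in $N^{i,k}(t)$, and let $M^{i,i}_t=1$. This is a martingale in $k$, and Lemma~\ref{l:thin}(ii) gives
\begin{equation}\label{e:tail}
\E(M^i_t-M^{i,k}_t)^2\le7\Delta_k^{-1/10}\qquad(i\le k\le I).
\end{equation}

Suppose that the levels below $k$ are defined. Let $B^k_t$ consist of all $s$ such that $s\in N^{i,k}(t)$ or $t\in N^{i,k}(s)$ for some $i<k$. Each of these $2k$ conditions holds for at most $\Delta_i^{7j}\sqrt{\Delta_i}\le\Delta_k^{2/5}$ rounds $s$. So $|B_t^k|\le\sqrt{\Delta_k}$ by~\eqref{e:const}. Consider the event
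\begin{equation}\label{e:drop}
M^{i,k}_t-M_t^{i,k-1}<-2^{-k-2}\quad\text{for some }i<k .
\end{equation}
It is determined by the variables in $B^k_t\setminus\{t\}$. By \eqref{e:tail} and orthogonality, each increment has second moment at most $7\Delta_{k-1}^{-1/10}$. By Chebyshev's inequality and~\eqref{e:const}, the event has probability at most $7k4^{k+2}\Delta_{k-1}^{-1/10}\le q_k$. Use $\xi_t$ to enlarge it to an event $E^k_t$ of probability exactly $q_k$.

\emph{The functions $\Phi_{v,t}$.} Let $R=\sum_{i\le I}q_i/u_i$. By \eqref{e:const}, $R\le420\ln(C_0/p)/K$. Define
\[
\Phi_{v,t}=\frac1R\sum_{i=0}^I\one[E^i_t]\,M^i_{v,t}.
\]
Every marked set of level $i$ has $\Delta_i^{|S|}\le m^{0.001}$. The numbers $q_i/(u_iR)$ sum to $1$, and $1/q_i\le\Delta_i$. So \eqref{e:eta} gives $\Phi_{v,t}\le\eta\,m^{0.001}\le m^{-0.99}$.

By~\eqref{e:tail}, except with probability $112(I+1)m^{-4\kappa}\le m^{-3\kappa}$, we have $M^i_t\ge M^{i,I}_t-1/4$ for all $i$. In that case take the largest $i$ for which $E^i_t$ holds. The event \eqref{e:drop} fails for every $k>i$, so
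\[
M_t^i\ge1-\sum_{k\ge1}2^{-k-2}-\frac14=\frac12 .
\]
Hence $\sum_v\Phi_{v,t}\ge1/(2R)\ge\rho(p)$, which is (c).

\emph{The move.} Station $v$ draws fresh variables $\xi_t$ and picks level $i$ with probability $q_i/(u_iR)$. Let
\[
Z^{\pm}=\sum_{(x,S):\ x\text{ of }v}\pi^i(x,S)\prod_{s\in S}f_s^{i,\pm}.
\]
The station chooses its pair $(x,S)$ with probability $\pi^i(x,S)\prod_{s\in S}f^{i,+}_s/Z^+$. If $Z^+=0$, it takes $S=\emptyset$.

Fix $i$. We have $\E Z^\pm=1$. By~\eqref{e:eta}, two independent marked sets of $v$ contain conflicting rounds with probability at most $\Delta_i\eta\ln m$. If they do not, their products are independent. Each product is at most $m^{0.001}$. Therefore $\Var Z^\pm\le m^{-0.98}$ and $\E|Z^\pm-1|\le m^{-0.49}$.

Compare the move with the following \emph{planted} experiment. First draw a pair $(x,S)$ of $v$ from $\pi^i$. Then draw $\omega$ conditioned on $s\in W$ and $E^i_s$ for all $s\in S$. Here $\omega$ has density $Z^+$ with respect to its original law, and the conditional law of $(x,S)$ given $\omega$ is that of the move. So the two experiments are within total variation distance $m^{-0.49}$.

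The sets $B^i_s$, $s\in S$, are disjoint, and $E^i_s$ does not depend on whether $s\in W$. So in the planted experiment, deleting $s\in S$ from $W$ changes the factor $f^{i,+}_s$ of the density into $f^{i,-}_s$. After all of $S$ is deleted, the density is $Z^-$. This proves (a).

Finally, delete the elements of $S$ in increasing order and add up the changes of $G$. The planted expectation of $G(W)-G(W\setminus S)$ is
\[
\sum_tu_i\,\E\big[\partial_tG(W)\,f_t^{i,+}M^i_{v,t}\big]
=\frac{u_i}{q_i}\sum_t\E\big[\partial_tG(W)\,\one[E_t^i]\,M^i_{v,t}\big],
\]
because only the factor $\one[t\in W]/p$ depends on whether $t\in W$. The average over $i$ is $\sum_t\E[\partial_tG(W)\Phi_{v,t}]$. Since $0\le G(W)-G(W\setminus S)\le\ln m$, passing to the real move loses at most $m^{-0.49}\ln m$. This proves (b).
\end{proof}

By Lemma~\ref{l:move}, a fraction $\beta$ of the stations should lower the density of the uncovered set by about $\beta\rho(p)$. The integral of $1/\rho(p)$ over $0<p\le1/2$ is $O(1/K)$, so a constant fraction of the stations should cover almost everything. We now make this precise.

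\begin{proof}[Proof of Theorem~\ref{t:sparse}]
Let $J=\lceil m^{0.9}\rceil$ and $p_1=1/2$. While $p_b\ge m^{-3\kappa}$, set
\[
\delta_b=\frac{\rho(p_b)}{10J},\qquad p_{b+1}=p_b-\delta_b .
\]
Let $b^*$ be the last such $b$. Since $\delta_b=O(m^{-0.9})$, all $p_b$ are positive. At most $1+8400J\,2^{-i-1}\ln(2^{i+1}C_0)/K$ steps have $2^{-i-1}<p_b\le2^{-i}$, and $O(\ln m)$ values of $i$ occur. Fix the absolute constant $K\ge500$ so large that $b^*\le J$.

\emph{Splitting the stations.} Assign each station independently and uniformly to one of $5J$ batches, arranged in five groups of $J$ batches. Let $\Phi^b_{v,t}$ be the functions of Lemma~\ref{l:move} for $p=p_b$. With probability $1-o(1)$ the assignment has the following properties.
\begin{enumerate}
\item Each batch has at most $m^{0.1}$ stations.
\item For each $t\in D$, each $b\le b^*$, and the $b$th batch $V$ of each group,
\[
\Pr\nolimits_\omega\Big(\sum_{v\in V}\Phi^b_{v,t}<\delta_b\Big)\le2m^{-3\kappa}.
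\]
\item For each $t\in D$, at least $m^{1-2\kappa}$ stations of the fifth group have a placement that covers $t$.
\end{enumerate}
The first is a Chernoff bound. For the second, fix an $\omega$ that satisfies Lemma~\ref{l:move}(c). Over the random assignment, the sum has mean at least $2\delta_b$ and its terms are at most $m^{-0.99}$. So it is below $\delta_b$ with probability at most $\exp(-m^{0.08})$. Now average over $\omega$, apply Markov's inequality, and take a union bound over rounds and batches.

For the third, apply Lemma~\ref{l:scatter} with $\Delta=4$ and all distances between distinct rounds infinite. It shows that the placements covering $t$ have mass at least $10$. By \eqref{e:eta} and the Chernoff bound, those of the fifth group have mass at least $1$ for every $t$, with probability $1-o(1)$. They then belong to at least $1/\eta$ stations.

Fix an assignment with these properties.

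\emph{One group covers almost all of a random half of $D$.} Consider one of the first four groups. For $b\le b^*+1$, let $G_b(W)$ be the least number of rounds of $W$ left uncovered when each station in batches $b,\dots,b^*$ receives at most one placement. Each $G_b$ is admissible, and $G_{b^*+1}(W)=|W|$.

Let $b\le b^*$, write $G=G_{b+1}$, and let $W$ be $p_b$-random. Let the stations of batch $b$ make their moves for $p_b$ one after another, and let $W'$ be the result. Then $G_b(W)\le G(W')$.

By Lemma~\ref{l:move}(a) and property~1, the set that each of these stations receives is within total variation distance $m^{-0.38}$ of a $p_b$-random set. One move lowers $G$ by between $0$ and $\ln m$. So Lemma~\ref{l:move}(b) and property~2 give
\[
\E G(W)-\E G(W')\ge\delta_b\sum_t\E\,\partial_tG(W)-2\delta_b|D|m^{-3\kappa}-m^{-0.27}.
\]
As $|D|\le m\ln m$, we have $\delta_b\sqrt{|D|/p_b}\le m^{-3\kappa}$. Fact~\ref{f:russo} now yields
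\[
\E G_b(W_{p_b})\le\E G_{b+1}(W_{p_{b+1}})+3\delta_b|D|m^{-3\kappa}+m^{-0.27}.
\]
Sum over $b$, using $\sum_b\delta_b\le1/2$ and $p_{b^*+1}<m^{-3\kappa}$:
\[
\E G_1(W_{1/2})\le\tfrac52|D|m^{-3\kappa}+Jm^{-0.27}\le3m^{1-3\kappa}\ln m .
\]

\emph{The instance.} Let $W$ be $\frac12$-random. Use each of the first two groups to cover $W$, and each of the next two to cover $D\setminus W$. For some $W$, all but at most $12m^{1-3\kappa}\ln m$ rounds of $D$ are then covered twice. This number is less than $m^{1-2\kappa}/2$. By property~3, we can cover the remaining rounds one by one, each with two unused stations of the fifth group.

Every round of $D$ now has at least two transmitters. All placements fit $D$, so every other round before $2T$ has none. Since $D\ne\emptyset$, some station is activated, and this happens before round $T$. The latency is therefore greater than $T$.
\end{proof}

\begin{corollary}\label{c:known}
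Every algorithm with energy at most $n^\kappa$ has latency $\Omega(n\log n)$, even if $n$ is known.
\end{corollary}
\begin{proof}
We may assume that $\tau(n)$ is finite. Delete from every schedule the local rounds from $\tau(n)$ on. No execution changes up to its first success, and in particular the schedules remain nonempty. Apply Theorem~\ref{t:sparse} with $m=n$.
\end{proof}

\section{A lower bound for an unknown number of stations}\label{s:unknown}

When $n$ is unknown, a schedule must also work in the company of larger labels. This lets the adversary punish schedules with many transmissions.

\begin{theorem}\label{t:lower}
There is a constant $c>0$ such that, for every sufficiently large $N$ and all schedules for the labels $1,\dots,N$, some $n$ with $N/\ln N\le n\le N$ has $\tau(n)\ge cn\ln n$. In particular, no deterministic algorithm that does not know $n$ has latency $o(n\log n)$.
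\end{theorem}

A station with an empty schedule has infinite latency when activated alone, so we assume that there is none. Let $m=\lceil N/\ln N\rceil$ and let $T$ be as in Theorem~\ref{t:sparse}. Call a station \emph{dense} if it has more than $m^\kappa$ transmissions in the $2T$ rounds that begin with its first one. The next lemma is the random activation argument of~\cite{DKS}.

\begin{lemma}\label{l:dense}
If at least $m$ of the stations $1,\dots,N$ are dense, then $\tau(N)>N\ln N$.
\end{lemma}
\begin{proof}
Let $T'=\lceil N\ln N\rceil$. Activate $m$ dense stations so that their first transmissions are independent and uniform in $[0,T')$. In a round $t\in[2T,T')$ each of them transmits with probability at least $m^\kappa/T'$. So the sum of the transmission probabilities in that round is at least $m^{1+\kappa}/T'\ge m^{\kappa/2}$. By the Chernoff and union bounds, for some outcome all these rounds have at least two transmitters.

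For each round of $[0,2T)$, activate two further stations so that their first transmissions fall in it. There are enough stations, since $m+4T\le N$. Now nobody transmits before round $0$, and every round of $[0,T')$ is a collision.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
If at least $m$ stations are dense, take $n=N$ and apply Lemma~\ref{l:dense}. Otherwise at least $m$ of the stations $1,\dots,2m$ are not dense. Theorem~\ref{t:sparse} then gives $\tau(2m)\ge\varepsilon m\ln m$, and we take $n=2m$. In both cases $c=\varepsilon/4$ works.
\end{proof}

\section{Discussion and open problems}\label{s:open}

Theorems~\ref{t:upper} and~\ref{t:lower} show that deterministic wake-up with local clocks and unknown $n$ takes $\Theta(n\log n)$ rounds. For exactly known $n$ we have proved the lower bound only for energy at most $n^\kappa$, and we conjecture that this restriction is unnecessary. The obstacle is a schedule that stays sparse for much longer than $n$ rounds and then becomes dense. Lemma~\ref{l:dense} covers the sparse period with stations of larger label, and these do not exist when $n$ is known.

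The schedules of Section~\ref{s:alg} are not explicit. It would be interesting to construct schedules of latency $O(n\log n)$ in deterministic polynomial time. It is also open whether this latency is possible for unknown $n$ with energy $O(\log n)$. By Fact~\ref{f:draws} with $s=0$, our algorithm achieves that energy on average over the $n$ stations.

\end{document}
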